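\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\topic}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\GAP}{\textsf{GAP}}
\newcommand{\OPT}{\mathcal{OPT}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Nsum}{|\mathbf{N}|}
\newcommand{\calL}{\mathcal{L}}

\title{Optimal Groupon Allocations in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group-buying website divides its traffic among deals, each of which pays only if its sales reach a minimum and cannot sell beyond a maximum. With several display slots of different quality, maximizing revenue is a knapsack problem with majorization constraints, called the Group-buying Allocation Problem (\GAP). Kong, Li, Qin and Liu gave a pseudo-polynomial algorithm and a fully polynomial time approximation scheme (FPTAS) for it, using a block decomposition of the optimum and two nested dynamic programs. We give a short proof of both results.
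(1) The usual list algorithm for knapsack solves \GAP\ once each partial solution remembers one more index. A single comparison with this index prevents a deal from being chosen twice, and a one-unit exchange shows that it does not exclude the optimum.
(2) The same algorithm, run on a smaller set of sizes with rounded profits, is an FPTAS.
(3) Neither argument needs the slot capacities to be monotone. This improves the $(\frac12-\epsilon)$-approximation known for the non-monotone problem and, unless $\mathbf{P}=\mathbf{NP}$, disproves the conjecture that it is strongly NP-hard.
\end{abstract}

\section{Introduction}

Websites such as Groupon sell discounted offers, called deals, on behalf of merchants. A deal takes effect only if enough customers buy it, and the merchant limits how many may do so. Since different visitors can be shown different deals, the website may ask which division of its traffic earns the most. Kong, Li, Qin and Liu~\cite{KLQL} formalized this question as the Group-buying Allocation Problem (\GAP). Two features make it harder than knapsack.
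\begin{enumerate}
\item A visitor sees each deal in at most one slot. The resulting constraints are easy to check if the deals are examined in decreasing order of the traffic they receive.
\item The traffic of a deal is a variable, ranging over an interval and zero. So that order is not known beforehand.
\end{enumerate}
In this paper we sort the pairs (deal, amount of traffic), whose order is known beforehand. We must then avoid choosing two pairs of the same deal, and we show that one integer of memory is enough for this.

\subsection{Group-buying Allocation Problem}

There are $M$ deals and $K$ slots, and traffic is measured in effective impressions. Slot $k$ supplies $N_k$ of them. Deal $j$ needs $l_j$ impressions to take effect, can use at most $u_j$, and earns $p_j$ per impression. Any $r$ deals together can receive no more than the supply of the best $r$ slots. Kong et al.\ use the theory of preemptive scheduling on uniform machines to explain why these inequalities describe the achievable divisions of traffic. Their theorems concern the resulting optimization problem, which we now state.

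\subsection{Problem Formulation}

\begin{definition}[\GAP]
The input consists of $M$ classes, class $j$ having integer bounds $1\le l_j\le u_j$ and a rational per-item profit $p_j$, and a \emph{target vector} $\N=(N_1,\dots,N_K)$ of nonnegative integers. Write
\[
C_r=N_1+\dots+N_{\min(r,K)},\qquad \Nsum=C_K .
\]
An \emph{allocation} is a vector $x\in\mathbb{Z}^M$ such that, for each $j$, either $x_j=0$ or $l_j\le x_j\le u_j$. It is \emph{feasible} if
\[
\sum_{j\in S}x_j\le C_{|S|}\qquad\text{for all nonempty } S\subseteq\{1,\dots,M\}.
\]
We seek a feasible allocation of maximum profit $p(x)=\sum_j p_jx_j$, and denote this maximum by $\OPT$.
\end{definition}

Feasibility says that the $r$ largest entries of $x$ sum to at most $C_r$, for every $r$. For a decreasing target vector this is the majorization constraint $x\preceq\N$ of~\cite{KLQL}. The main theorems of that paper assume $N_1>\dots>N_K$. We make no such assumption.

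We delete every class with $p_j\le0$ or $l_j>N_1$, and replace each $u_j$ by $\min(u_j,N_1)$. This does not change $\OPT$, and if no class remains then $x=0$ is optimal. After renumbering, we may therefore assume throughout that
\[
p_1\ge p_2\ge\dots\ge p_M>0,\qquad u_j\le N_1\ \text{ for all } j .
\]
Running times count arithmetic operations, including comparisons and integer rounding, after this preprocessing and the computation of the $C_r$. All numbers involved have polynomial bit length, and $\tilde O$ hides a logarithmic factor.

\topic{Our results}
\begin{enumerate}
\item (Section~\ref{sec:exact}) One dynamic program finds an optimal allocation in time $\tilde O(M^3N_1\Nsum)$. Its analysis consists of an exchange argument and two short inductions.
\item (Section~\ref{sec:fptas}) With different parameters, the same program finds a feasible allocation of profit at least $(1-\epsilon)\OPT$ in time $\tilde O(M^7/\epsilon^2)$. This and the previous result give the two main theorems of~\cite{KLQL}.
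\item Both results hold for every target vector. Ties among the $N_k$ are handled in \cite[Appendix~A]{KLQL} by a sketched extension of the exact algorithm. For non-monotone targets, \cite[Appendix~B]{KLQL} gives a $(\frac12-\epsilon)$-approximation and conjectures strong NP-hardness. Theorem~\ref{thm:exact} disproves the conjecture unless $\mathbf{P}=\mathbf{NP}$.
\end{enumerate}
The proofs are self-contained. No result cited below is used as a black box.

\section{Related Work}

\subsection{Studies about Group-buying Allocation}

The closest work is~\cite{KLQL}, which contains the only earlier proof of the two theorems that we know of. That proof cuts an optimal allocation into segments at its tight constraints, merges the segments greedily into blocks, and establishes an ordering of the blocks. An inner dynamic program optimizes each block and an outer one joins them. A case analysis, which relies on the strict inequalities between the $N_k$, shows that different blocks use different classes. For the FPTAS, the inner problem is reformulated and given a new dynamic program.

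We take three ideas from that paper: scanning by decreasing size (its Section~3), the one-unit exchange (the first lemma of its Section~4.1), and the index $\alpha$ of the least profitable class that exceeds its lower bound, which it defines for each segment and block. Our observation is that $\alpha$, maintained for the whole partial solution, detects a repeated class by the same test that detects a possible exchange. This removes the segments, the blocks and the second level of dynamic programming.

Grabchak et al.~\cite{GBBG} study a different, stochastic model of advertisements that pay only after reaching a threshold, and analyze greedy policies for it.

\subsection{Relation to Scheduling and Knapsack Problems}

Once the set of active deals is fixed, \GAP\ with a decreasing target is a scheduling problem with controllable processing times on uniform machines. Shakhlevich and Strusevich~\cite{SS} solve such problems greedily through generalized polymatroids. The case $K=1$ of \GAP\ is the interval knapsack problem, for which Zhou~\cite{Zhou} gives a pseudo-polynomial algorithm and an FPTAS; see also Kothari, Parkes and Suri~\cite{KPS}. Alem\'an Espinosa, Ibrahimpur and Swamy~\cite{AIS} study knapsack under a budget on a monotone symmetric norm. Their FPTAS for ordered norms also scans items by decreasing size, but each item has a fixed size.

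Our remaining tools are classical. Lists of undominated partial solutions go back to Nemhauser and Ullmann~\cite{NU}, and profit rounding to Ibarra and Kim~\cite{IK}; Lawler~\cite{Lawler} combines the two. Moving a unit from a larger entry to a smaller one is the basic transfer of majorization theory~\cite{MOA}.

\section{Warmup: A Special Case}

This section is motivation only. Suppose $l_j=u_j$ for all $j$, and examine the classes by decreasing size, as in \cite[Section~3]{KLQL}. If we have chosen $r$ classes of total size $s$, then a further class of size $v$ fits exactly when $s+v\le C_{r+1}$. So a dynamic program needs to remember only $r$ and $s$.

In general we would like to treat each possible size of each class as a separate item. This fails even for one class with $l_1=2$, $u_1=3$ and $\N=(3,2)$, because the program would take both sizes. Remembering which classes have been used would need exponentially many states.

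Notice, however, what a repetition looks like. If class $j$ is taken first with size $v'$ and later with size $v<v'$, then $v'>l_j$ and $v<u_j$. So the earlier item could give up a unit, and the later one could absorb it. Such a transfer does no harm whenever the later item is at least as profitable per unit as the earlier one. We will forbid all pairs of items of this kind, whether or not they come from the same class.

\section{The Exact Algorithm for \GAP}\label{sec:exact}

\subsection{The Structure of the Optimal Solution}

Let $e_j$ denote the $j$-th unit vector.

\begin{definition}
An \emph{inversion} of an allocation $x$ is a pair of classes $i>j$ with
\[
x_i>x_j>0,\qquad x_i>l_i,\qquad x_j<u_j .
\]
\end{definition}

\begin{lemma}\label{lem:exchange}
Some optimal allocation has no inversion.
\end{lemma}

\begin{proof}
Let $x$ be the lexicographically largest optimal allocation, and suppose $i>j$ is an inversion. Then $x'=x-e_i+e_j$ is an allocation. Its sum over a set $S$ exceeds that of $x$ only if $j\in S$ and $i\notin S$. In that case, since $x_j+1\le x_i$, the sum is at most that of $x$ over $(S\setminus\{j\})\cup\{i\}$, a set of the same cardinality. Hence $x'$ is feasible. As $p_j\ge p_i$, it is optimal. As $j<i$, it is lexicographically larger than $x$, a contradiction.
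\end{proof}

\subsection{The Dynamic Program}

The program has two parameters: a finite set $V$ of positive integers, and a \emph{score} $w(x)=\sum_j w_j(x_j)$ with $w_j(0)=0$. An \emph{offer} is a pair $(j,v)$ with $v\in V$ and $l_j\le v\le u_j$. We order the offers by decreasing $v$, breaking ties by increasing $j$.

For an allocation $y$, let $s(y)=\sum_j y_j$ be its \emph{size}, let $r(y)$ be its number of nonzero entries, and let
\[
\alpha(y)=\max\bigl(\{0\}\cup\{i: y_i>l_i\}\bigr).
\]
We say that $y$ \emph{accepts} the offer $(j,v)$ if both of the following hold:
\begin{itemize}
\item[(A)] $s(y)+v\le C_{r(y)+1}$;
\item[(B)] $v=u_j$ or $\alpha(y)<j$.
\end{itemize}
We say that $y$ \emph{dominates} $z$ if $\alpha(y)=\alpha(z)$, $r(y)=r(z)$, $s(y)\le s(z)$ and $w(y)\ge w(z)$. Domination is reflexive and transitive, and $y$ accepts every offer accepted by an allocation that it dominates.

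\topic{The algorithm}
Start with the list $\calL=\{0\}$. For each offer $(j,v)$ in order, perform one round:
\begin{enumerate}
\item For each $y$ that is in $\calL$ at the start of the round and accepts $(j,v)$, add $y+ve_j$ to $\calL$.
\item While some member of $\calL$ is dominated by another member, delete one such member.
\end{enumerate}
Finally, return a member of $\calL$ with the highest score.

\medskip
The algorithm never asks whether class $j$ has already been used. The next lemma shows that it does not have to.

\begin{lemma}\label{lem:sound}
Step 1 extends $y$ by $(j,v)$ only if $y_j=0$, and every member of $\calL$ is a feasible allocation.
\end{lemma}

\begin{proof}
We use induction on the rounds, with the additional invariant that $(i,y_i)$ is an offer already processed whenever $y\in\calL$ and $y_i>0$. Suppose $y$ accepts the current offer $(j,v)$.

If $y_j>0$, then $(j,y_j)$ is an earlier offer, so $l_j\le v<y_j\le u_j$. This gives $v\ne u_j$ and $\alpha(y)\ge j$, contradicting (B). Hence $y_j=0$, and $y+ve_j$ is an allocation satisfying the invariant.

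No nonzero entry of $y$ is smaller than $v$. So for $k\le r(y)$, the $k$ largest entries of $y+ve_j$ have the same sum as those of $y$. For $k>r(y)$, their sum is $s(y)+v\le C_{r(y)+1}\le C_k$ by (A). Thus $y+ve_j$ is feasible.
\end{proof}

When $y_j=0$, passing from $y$ to $y+ve_j$ changes the four statistics as follows:
\begin{equation}\label{eq:update}
s\leftarrow s+v,\quad r\leftarrow r+1,\quad w\leftarrow w+w_j(v),\quad
\alpha\leftarrow\begin{cases}\max(\alpha,j)&\text{if }v>l_j,\\ \alpha&\text{if }v=l_j.\end{cases}
\end{equation}
In particular, adding $ve_j$ to two allocations with $j$-th entry zero preserves domination.

\begin{lemma}\label{lem:complete}
Let $x$ be a feasible allocation with no inversion whose nonzero entries lie in $V$. Then the algorithm returns an allocation of score at least $w(x)$.
\end{lemma}

\begin{proof}
Let $x^t$ keep those entries $x_i$ for which $(i,x_i)$ is among the first $t$ offers, and be zero elsewhere. We show that after $t$ rounds some member of $\calL$ dominates $x^t$. This suffices, because $x^t=x$ at the end. The claim holds for $t=0$, and step 2 preserves it by transitivity.

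Let $(j,v)$ be offer number $t$, and let $y\in\calL$ dominate $z=x^{t-1}$. If $x_j\ne v$, then $x^t=z$ and we are done. Otherwise $z_j=0$ and $x^t=z+ve_j$, and we check that $z$ accepts $(j,v)$.

Condition (A) holds because $s(z)+v$ is a sum of $r(z)+1$ entries of $x$. Suppose (B) fails, so that $x_j=v<u_j$ and $i:=\alpha(z)\ge j$. Then $x_i=z_i>l_i$, and $i>j$ because $z_j=0$. The offer $(i,x_i)$ precedes $(j,x_j)$ although $i>j$, so $x_i>x_j$. Thus $i,j$ form an inversion of $x$, a contradiction.

Hence $y$ also accepts $(j,v)$. By Lemma~\ref{lem:sound} and \eqref{eq:update}, the new member $y+ve_j$ dominates $x^t$.
\end{proof}

\topic{Running time}
After step 2, members with the same $\alpha$ and $r$ have distinct sizes and distinct scores. So if \emph{either} the size \emph{or} the score takes at most $B$ values on feasible allocations, then $|\calL|\le(M+1)^2B$ after every round. We store a member as its four statistics, its last offer, and a link to the allocation it extended. Step 1 then uses \eqref{eq:update}, and step 2 is a sort by $(\alpha,r,s,-w)$ followed by a scan. There are at most $M|V|$ rounds, so the total time is
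\begin{equation}\label{eq:time}
\tilde O(M^3\,|V|\,B).
\end{equation}

\begin{theorem}\label{thm:exact}
For every target vector, an optimal allocation for \GAP\ can be found in time $\tilde O(M^3N_1\Nsum)$.
\end{theorem}

\begin{proof}
Run the algorithm with $V=\{1,\dots,N_1\}$ and $w=p$. The output is feasible by Lemma~\ref{lem:sound}, and optimal by Lemmas~\ref{lem:exchange} and~\ref{lem:complete}. Sizes are integers between $0$ and $\Nsum$, so \eqref{eq:time} applies with $B=\Nsum+1$.
\end{proof}

\section{A Fully Polynomial Time Approximation Scheme}\label{sec:fptas}

It remains to make $|V|$ and $B$ small. We round the sizes of all classes on one common grid, since this creates no inversion.

\begin{lemma}\label{lem:round}
Suppose $V$ contains every $l_j$ and every $u_j$. Let $x$ be a feasible allocation with no inversion, and let $y_j$ be the largest element of $V\cup\{0\}$ that is at most $x_j$. Then $y$ is a feasible allocation with no inversion.
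\end{lemma}

\begin{proof}
If $x_j>0$ then $y_j\ge l_j$, because $l_j\in V$. Together with $y\le x$, this shows that $y$ is a feasible allocation. Suppose $i>j$ is an inversion of $y$. Then $y_i$ and $u_j$ are elements of $V$ larger than $y_j$, so both are larger than $x_j$. Therefore $x_i\ge y_i>x_j>0$, $x_i\ge y_i>l_i$ and $x_j<u_j$. This is an inversion of $x$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fptas}
For every target vector and every $\epsilon\in(0,1)$, a feasible allocation of profit at least $(1-\epsilon)\OPT$ can be found in time $\tilde O(M^7/\epsilon^2)$. In particular, \GAP\ has an FPTAS.
\end{theorem}

\begin{proof}
Let $P=\max_j p_ju_j$. Each $u_je_j$ is feasible because $u_j\le N_1$, so $P\le\OPT$. Put $\delta=\epsilon P/M$ and run the algorithm with
\[
w_j(v)=\Bigl\lfloor\frac{p_jv}{\delta}\Bigr\rfloor,\qquad
V=\bigcup_{j=1}^M\Bigl(\{l_j,u_j\}\cup\Bigl\{\Bigl\lceil\frac{q\delta}{p_j}\Bigr\rceil: q=1,\dots,\lfloor M/\epsilon\rfloor\Bigr\}\Bigr).
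\]
For $0\le v\le u_j$, the value $w_j(v)$ is an integer between $0$ and $M/\epsilon$. Hence both $|V|$ and the number of possible scores are $O(M^2/\epsilon)$, and \eqref{eq:time} gives the running time.

Let $x$ be an optimal allocation with no inversion, and round it to $y$ as in Lemma~\ref{lem:round}. This rounding loses no score. Indeed, if $q=w_j(x_j)$, then $\lceil q\delta/p_j\rceil$ belongs to $V\cup\{0\}$ and is at most the integer $x_j$. It is therefore at most $y_j$, which gives $w_j(y_j)\ge q$.

The output $z$ is feasible by Lemma~\ref{lem:sound}, and $w(z)\ge w(y)$ by Lemma~\ref{lem:complete}. Consequently
\[
p(z)\ \ge\ \delta\,w(z)\ \ge\ \delta\,w(y)\ \ge\ \delta\,w(x)\ \ge\ p(x)-M\delta\ =\ \OPT-\epsilon P\ \ge\ (1-\epsilon)\OPT.\qedhere
\]
\end{proof}

\section{Conclusions and Future Work}

One list algorithm gives both the exact algorithm and the FPTAS for \GAP, for arbitrary target vectors. It differs from the algorithm for fixed sizes only in the index $\alpha$ and the test (B).

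Two questions remain. (1) We have not tried to optimize the exponents, and the FPTAS is far slower than those known for $K=1$. How much of this gap is necessary? (2) The exchange in Lemma~\ref{lem:exchange} uses the symmetry of the constraints among the classes. Is there a substitute when deals have different starting times and deadlines, a case left open in~\cite{KLQL}?

\end{document}
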